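\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\lo}[1]{\mathsf{#1}}
\newcommand{\logic}{\mathsf{L}}
\newcommand{\Kfive}{\mathsf{K5}}
\newcommand{\Sfive}{\mathsf{S5}}
\newcommand{\alt}{\mathsf{alt}}
\newcommand{\Lit}{\mathsf{Lit}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Ag}{\mathsf{Ag}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Uniform Lyndon Interpolation above $\Kfive$:\\ Classification and Optimal Interpolants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Uniform Lyndon Interpolation above $\Kfive$}
\institute{}
\maketitle

\begin{abstract}
We show that exactly 14 normal extensions of the modal logic~$\Kfive$ have the uniform Lyndon interpolation property (ULIP), and that exactly 16 have the uniform, equivalently the Craig or the deductive, interpolation property. For each of them we construct the interpolants explicitly. Eliminating a literal from a formula with $m$ modal operators has quadratic cost in the tabular cases. In the other cases, which include~$\Kfive$, the worst-case cost is $2^m$ up to polynomial factors. The classification and a single-exponential construction extend to arbitrary fusions, where agents can be eliminated together with literals.
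\end{abstract}

\section{Introduction}

A uniform interpolant of a formula is its strongest consequence that avoids a given set of variables, and it serves as a Craig interpolant for all conclusions that avoid them~\cite{Pitts92}. The uniform Lyndon interpolation property (ULIP), due to Kurahashi~\cite{Kur20}, refines the uniform interpolation property (UIP) by allowing the positive and the negative occurrences of a variable to be eliminated separately. Kurahashi observed that above~$\Kfive$ the ULIP is equivalent to the Lyndon interpolation property (LIP). By results of Kuznets~\cite{Kuz16}, it therefore holds for $\Kfive$, $\lo{KD5}$, $\lo{K45}$, $\lo{KD45}$, $\lo{KB5}$, and~$\Sfive$. Van der Giessen, Jalali, and Kuznets~\cite{GJK23} then used layered sequents to compute uniform Lyndon interpolants for~$\Kfive$. Their algorithm eliminates one literal and comes with no bound on the size of its output. They left the other five logics for future work.

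These six logics are among infinitely many normal extensions of~$\Kfive$~\cite{NT85}. Interpolation has been classified in some neighbouring lattices. For the extensions of~$\lo{S4}$, the classification for the Craig interpolation property (CIP) is due to Maksimova (see~\cite{GM05}) and was completed by Santschi and Vooijs~\cite{SV26}. It covers the extensions of~$\Sfive$, where Maksimova also separated the CIP from the LIP~\cite{Mak82}. Karpenko~\cite{Kar10} classified the deductive interpolation property (DIP) above the logic of inequality, which covers the extensions of~$\lo{KB5}$. A general amalgamation criterion for the LIP was recently found by Dvorkin~\cite{Dvo26}. We are not aware of a classification above $\Kfive$ or~$\lo{K45}$.

As for size, exponential upper bounds for eliminating variables are known for~$\Sfive$~\cite{GLWZ06,BFM10} and for multi-agent~$\lo{K45}$~\cite{FWWW18}. Ten Cate, Kuijer, and Wolter~\cite{CKW26} prove exponential lower bounds for many logics, including~$\Sfive$, and reduce the elimination of variables in tabular logics to the propositional case. These results do not take polarities into account.

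In this paper, we settle both existence and size above~$\Kfive$. Exactly 14 normal extensions of~$\Kfive$ have the ULIP and exactly 16 have the UIP, counting the inconsistent logic (Theorem~\ref{thm:class}). For each of them we give explicit interpolants that eliminate any set of literals (variables, in the case of the UIP) in one step (Theorem~\ref{thm:upper}). Let the input have length~$n$ and $m$~modal operators, and let $e$ variables be affected. In the six logics above, the interpolant has modal depth at most~2 and length $O(n^2 2^{m+e})$. The factor~$2^m$ is necessary, up to a polynomial, already for one literal (Theorem~\ref{thm:lower}). In the remaining ten logics the interpolant has $O(n^2 8^e)$ subformulas. In every other extension of~$\Kfive$, those interpolants that do exist can still be computed in time~$2^{O(n)}$ (Theorem~\ref{thm:all}). We use no proof search: the interpolants are given by closed formulas and verified on Kripke models.

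Finally, we turn to several agents. The UIP is known to transfer to fusions~\cite{Wol98} (see also~\cite{FLD19}), and multi-agent $\Sfive$ has Lyndon interpolants that use only shared agents~\cite{BFK25}. We classify the fusions of extensions of~$\Kfive$ that have the ULIP or the UIP, and compute their interpolants in time~$2^{O(n)}$, eliminating literals and agents simultaneously (Theorem~\ref{thm:fusion}).

\section{Preliminaries}\label{sec:prelim}

As in~\cite{GJK23}, formulas are built from literals $p,\ol p$ and constants $\top,\bot$ using $\wedge$, $\vee$, $\Box$, and~$\Diamond$. The negation~$\ol\phi$ is defined by duality, and $\to$, $\leftrightarrow$ are abbreviations. The sets of literals and variables of~$\phi$ are $\Lit(\phi)$ and $\Var(\phi)$. A formula is \emph{modalized} if it begins with $\Box$ or~$\Diamond$. The \emph{length} of a formula is the number of nodes in its syntax tree, and its \emph{size} is the number of its distinct subformulas. All logics are normal, and $\Kfive=\lo K+(\Diamond p\to\Box\Diamond p)$.

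We use the following standard fact without further mention. Let $Z$ be a relation between two models that satisfies the back and forth conditions, and suppose that, whenever $wZv$, each literal of~$\phi$ true at~$w$ is true at~$v$. Then, whenever $wZv$ and $\phi$ is true at~$w$, it is true at~$v$.

Let $\bullet$ be the one-world irreflexive frame, and let $C_c$ be the cluster with $c\ge1$ worlds, any of which can serve as its root. For $a\ge 1$ and $b\ge 0$, frame $F_{a,b}$ consists of a cluster with $a+b$ worlds and an irreflexive root that sees exactly $a$ of them. In $C_c$ and~$F_{a,b}$, a world of the cluster is \emph{visible} if the root sees it and \emph{hidden} otherwise.

\begin{theorem}[\cite{Nag81,NT85}]\label{thm:nagle}
Every logic $\logic\supseteq\Kfive$ is complete w.r.t.\ the finite rooted frames validating it, and each of these is $\bullet$, some $C_c$, or some $F_{a,b}$.
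\end{theorem}

We call these frames \emph{$\logic$-frames} and models on them \emph{$\logic$-models}. A formula is \emph{$\logic$-satisfiable} if it is true at the root of an $\logic$-model. Validity is preserved by generated subframes and p-morphic images. Hence, if $F_{a,b}$ is an $\logic$-frame, then so are $C_{a+b}$ and all $F_{a',b'}$ with $a'\le a$ and $b'\le b$. If $C_c$ is an $\logic$-frame, then so are all smaller clusters. Logic $\logic$ is \emph{tabular} if there are finitely many $\logic$-frames. Otherwise, all clusters are $\logic$-frames.

In $C_c$ and $F_{a,b}$, the worlds reachable in exactly two steps from any given world are those of the cluster. Thus, $\boxplus\phi:=\phi\wedge\Box\phi\wedge\Box\Box\phi$ is true at the root of an $\logic$-model iff $\phi$ is true everywhere. Also, every modalized formula has a constant truth value on the cluster.

Table~\ref{tab:logics} lists the logics of our classification. Here $\alt_1=\Box p\vee\Box(p\to q)$ and $\alt_2=\alt_1\vee\Box(p\wedge q\to r)$ say that each world has at most one, respectively two, successors. The 16 logics have different frames and so are distinct.

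\begin{table}[t]
\centering
\setlength{\tabcolsep}{7pt}
\begin{tabular}{|c|l|l|l|c|}
\hline
Row & Serial $\logic$-frames & Without $\bullet$ & With $\bullet$ & Property\\
\hline
1 & all $C_c$, all $F_{a,b}$ & $\lo{KD5}$ & $\Kfive$ & ULIP\\
2 & all $C_c$, all $F_{a,0}$ & $\lo{KD45}$ & $\lo{K45}$ & ULIP\\
3 & all $C_c$ & $\Sfive$ & $\lo{KB5}$ & ULIP\\
\hline
4 & $C_1,C_2,F_{1,0},F_{2,0}$ & $\lo{KD45}+\alt_2$ & $\lo{K45}+\alt_2$ & ULIP\\
5 & $C_1,F_{1,0}$ & $\lo{KD45}+\alt_1$ & $\lo{K45}+\alt_1$ & ULIP\\
6 & $C_1$ & $\Sfive+\alt_1$ & $\lo{KB5}+\alt_1$ & ULIP\\
7 & none & $\Kfive+\bot$ & $\Kfive+\Box\bot$ & ULIP\\
\hline
8 & $C_1,C_2$ & $\Sfive+\alt_2$ & $\lo{KB5}+\alt_2$ & UIP only\\
\hline
\end{tabular}
\medskip
\caption{The extensions of $\Kfive$ with interpolation.}\label{tab:logics}
\end{table}

\begin{definition}[ULIP and UIP]\label{def:ulip}
Let $X$ be a finite set of literals. A \emph{uniform Lyndon interpolant of $\phi$ w.r.t.~$X$} in $\logic$ is a formula $\chi$ such that
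\begin{enumerate}
\item[(i)] $\Lit(\chi)\subseteq\Lit(\phi)\setminus X$,
\item[(ii)] $\vdash_\logic\phi\to\chi$, and
\item[(iii)] $\vdash_\logic\phi\to\psi$ implies $\vdash_\logic\chi\to\psi$ whenever $\Lit(\psi)\cap X=\emptyset$.
\end{enumerate}
For a \emph{uniform interpolant}, $X$ is closed under negation and (i) is weakened to $\Var(\chi)\subseteq\Var(\phi)\setminus X$. Logic $\logic$ has the \emph{ULIP} (\emph{UIP}) if the respective interpolants exist for all $\phi$ and~$X$.
\end{definition}

The interpolant $\forall\ell\,\phi$ of~\cite{GJK23} is the negation of a uniform Lyndon interpolant of $\ol\phi$ w.r.t.~$\{\ol\ell\}$. Since single literals can be eliminated in succession, both definitions of the ULIP agree.

\begin{definition}[LIP, CIP, and DIP]
Logic $\logic\supseteq\Kfive$ has the \emph{LIP} if, whenever $\vdash_\logic\phi\to\psi$, there is $\chi$ with $\vdash_\logic\phi\to\chi$, $\vdash_\logic\chi\to\psi$, and $\Lit(\chi)\subseteq\Lit(\phi)\cap\Lit(\psi)$. The \emph{CIP} is the same with $\Var$ in place of $\Lit$. Logic $\logic$ has the \emph{DIP} if, whenever $\vdash_\logic\boxplus\phi\to\psi$, there is $\chi$ with $\vdash_\logic\boxplus\phi\to\chi$, $\vdash_\logic\boxplus\chi\to\psi$, and $\Var(\chi)\subseteq\Var(\phi)\cap\Var(\psi)$.
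\end{definition}

The ULIP implies the UIP and the LIP. Each of these implies the CIP, which implies the DIP.

Call $\theta$ \emph{$X$-safe} if $\Lit(\ol\theta)\cap X=\emptyset$. By completeness, (iii) is equivalent to:
\begin{enumerate}
\item[(iii$'$)] if $\theta$ is $X$-safe and $\chi\wedge\theta$ is $\logic$-satisfiable, then so is $\phi\wedge\theta$.
\end{enumerate}
A valuation $u'$ is an \emph{$X$-update} of a valuation~$u$ if every literal true under~$u'$ and false under~$u$ belongs to~$X$. Applying $X$-updates at the worlds of a model preserves the truth of $X$-safe formulas.

Throughout, $n$ is the length of~$\phi$, $m$ is the number of occurrences of modal operators in~$\phi$, and $e$ is the number of variables occurring in~$X$. We may assume that all of these variables occur in~$\phi$, so $m,e\le n$.

\section{Uniform Lyndon Interpolation}\label{sec:positive}

We start from propositional literal forgetting (cf.~\cite{LLM03}). Let $\alpha$ be a propositional formula and $h$ an assignment to the $e$ variables of~$X$. Obtain $\alpha^h$ by replacing each literal over these variables with~$\bot$ if it is false under~$h$, and with~$\top$ if it is true under~$h$ and belongs to~$X$. Put $\exists X\alpha:=\bigvee_h\alpha^h$.

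\begin{lemma}\label{lem:prop}
We have $\Lit(\exists X\alpha)\subseteq\Lit(\alpha)\setminus X$, and $\alpha$ implies $\exists X\alpha$. Every valuation satisfying $\exists X\alpha$ has an $X$-update satisfying~$\alpha$.
\end{lemma}
\begin{proof}
The first claim is clear. If $u\vDash\alpha$, then $u\vDash\alpha^h$ for the restriction $h$ of~$u$. Now let $u\vDash\alpha^h$ for some~$h$. Obtain $u'$ from $u$ by making true all literals of~$X$ that are true under~$h$. A literal of~$\alpha$ whose counterpart in $\alpha^h$ is true under~$u$ has either been made true, or was true under~$u$ and has not been changed. Hence $u'\vDash\alpha$.\qed
\end{proof}

Next, we dispose of the frame~$\bullet$. Let $\phi^\bullet$ result from replacing the maximal modalized subformulas of~$\phi$ with $\top$ (boxes) or $\bot$ (diamonds).

\begin{lemma}\label{lem:dead}
If $\chi$ is a uniform (Lyndon) interpolant of $\phi$ w.r.t.~$X$ in the left logic of a row of Table~\ref{tab:logics}, then $(\Diamond\top\wedge\chi)\vee(\Box\bot\wedge\exists X\phi^\bullet)$ is one in the right logic.
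\end{lemma}
\begin{proof}
Condition (i) is clear. On serial frames the formula is equivalent to~$\chi$, so (ii) and (iii$'$) are inherited there. On~$\bullet$ it is equivalent to $\exists X\phi^\bullet$, and $\phi$ is equivalent to~$\phi^\bullet$, so Lemma~\ref{lem:prop} applies.\qed
\end{proof}

\subsection{The Non-tabular Logics}

An occurrence of a modalized subformula in~$\phi$ is \emph{inner} if it lies within another one, and \emph{outer} otherwise. Let $T$ be a set of such occurrences. For a subformula occurrence~$\eta$, obtain the propositional formula~$\eta^T$ by replacing each maximal modalized occurrence in~$\eta$ with~$\top$ if it is in~$T$ and with~$\bot$ otherwise. For an occurrence $o$ of $\Box\eta$ or $\Diamond\eta$, put $\gamma_o:=\eta^T$. The lengths of $\phi^T$ and of all $\gamma_o$ add up to~$n$.

\begin{definition}[Realization]
A serial $\Kfive$-model \emph{realizes} $T$ if
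\begin{enumerate}
\item $\phi^T$ is true at the root,
\item for each outer box (diamond) $o\in T$, $\gamma_o$ is true at every (some) visible world,
\item for each inner box (diamond) $o\in T$, $\gamma_o$ is true at every (some) world of the cluster.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:realize}
Formula $\phi$ is true at the root of a serial $\Kfive$-model iff the model realizes some~$T$.
\end{lemma}
\begin{proof}
If $\phi$ is true at the root, let $T$ consist of the outer occurrences true at the root and the inner ones true on the cluster. Then $\phi^T$ agrees with $\phi$ at the root, and each $\gamma_o$ agrees with the body of~$o$ on the cluster. So $T$ is realized.

Conversely, let $T$ be realized. By induction from the innermost occurrences outwards, each $\gamma_o$ implies the body of~$o$ on the cluster, and each inner $o\in T$ is true on the cluster. Hence each outer $o\in T$ is true at the root, and so is~$\phi$.\qed
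\end{proof}

The construction for rows 1--3 first adds to each requirement everything that the boxes impose on the same world, and then forgets in each requirement separately. This principle underlies the normal forms of~\cite{BFM10,FWWW18}. Fix $\logic\in\{\lo{KD5},\lo{KD45},\Sfive\}$. Given~$T$, define:
\begin{itemize}
\item $\alpha_1$ is the conjunction of $\gamma_o$ over all boxes $o\in T$;
\item $\alpha_2$ is the conjunction of $\gamma_o$ over the inner boxes $o\in T$ if $\logic=\lo{KD5}$, and $\alpha_2:=\alpha_1$ otherwise;
\item $\alpha_0:=\phi^T\wedge\alpha_1$ if $\logic=\Sfive$, and $\alpha_0:=\phi^T$ otherwise;
\item for a diamond $o\in T$, $\beta_o:=\gamma_o\wedge\alpha_1$ if $o$ is outer, and $\beta_o:=\gamma_o\wedge\alpha_2$ if $o$ is inner.
\end{itemize}
With $o$ ranging over the diamonds in~$T$, put
\begin{equation}\label{eq:ET}
E_T:=\exists X\alpha_0\wedge\Box\,\exists X\alpha_1\wedge\Box\Box\,\exists X\alpha_2\wedge\bigwedge_{o\text{ outer}}\Diamond\,\exists X\beta_o\wedge\bigwedge_{o\text{ inner}}\Diamond\Diamond\,\exists X\beta_o .
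\end{equation}

\begin{lemma}\label{lem:large}
Formula $\bigvee_T E_T$ is a uniform Lyndon interpolant of $\phi$ w.r.t.~$X$ in~$\logic$.
\end{lemma}
\begin{proof}
Condition (i) follows from Lemma~\ref{lem:prop}. For (ii), let an $\logic$-model realize~$T$. If $\logic\ne\lo{KD5}$, there are no hidden worlds, and if $\logic=\Sfive$, the root is visible. So the root satisfies~$\alpha_0$, all visible worlds satisfy~$\alpha_1$, the whole cluster satisfies~$\alpha_2$, and the witness for a diamond~$o$ satisfies~$\beta_o$. Thus $E_T$ is true at the root.

For (iii$'$), let $\theta$ be $X$-safe and $E_T\wedge\theta$ true at the root of an $\logic$-model. If $\logic\ne\Sfive$ and the root lies in the cluster, add an irreflexive copy of it with the same successors and make this copy the root. For each diamond $o\in T$, choose a world of the cluster satisfying $\exists X\beta_o$, a visible one if $o$ is outer, and add a copy $w_o$ of it to the cluster. Make $w_o$ hidden if $o$ is inner and $\logic=\lo{KD5}$, and visible otherwise. The result is an $\logic$-model. Sending copies to their originals is a p-morphism, so $\theta$ is still true at the root.

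Assign $\alpha_0$ to the root and $\beta_o$ to~$w_o$. To every other world assign $\alpha_1$ if it is visible and $\alpha_2$ if it is hidden. A world that is assigned $\alpha$ satisfies $\exists X\alpha$. By Lemma~\ref{lem:prop}, $X$-updates make all assigned formulas true, and they keep $\theta$ true. Every formula assigned to a visible world implies~$\alpha_1$, and every formula assigned to a world of the cluster implies~$\alpha_2$. Hence the updated model realizes~$T$, and $\phi$ is true at its root by Lemma~\ref{lem:realize}.\qed
\end{proof}

\begin{example}
Let $\phi=p\wedge\Box\Box(\ol p\wedge\ol q)$ and $X=\{\ol p\}$. In $\lo{KD5}$, formula $E_T$ is satisfiable only if $T$ contains both boxes, and then it is equivalent to $p\wedge\Box\ol q\wedge\Box\Box\ol q$. Lemma~\ref{lem:dead} yields the $\Kfive$-interpolant $p\wedge\Box\Box\ol q$, up to equivalence. Its negation $\ol p\vee\Diamond\Diamond q$ is the interpolant found by proof search in the example of~\cite{GJK23}.
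\end{example}

\subsection{The Tabular Logics}

For rows 4, 5, 6, and 8, let $G$ be $F_{2,0}$, $F_{1,0}$, $C_1$, and $C_2$, respectively, with root~$\rho$. Every serial frame of the row is the image of~$G$ under a root-preserving p-morphism. So satisfiability in the left logic of the row means satisfiability at the root of~$G$.

A \emph{$G$-circuit} is built from $\top$, $\bot$, and inputs $\ell^w$, for literals $\ell$ and worlds $w\in G$, by binary $\wedge$- and $\vee$-gates. Input $\ell^w$ is true in a model on~$G$ iff $\ell$ is true at~$w$. As in~\cite{CKW26}, we forget in a circuit and translate back. The difficulty is row~4, where the two worlds of the cluster must be told apart without changing polarities.

\begin{lemma}[Mirroring]\label{lem:mirror}
Let $G=F_{2,0}$ have cluster $\{1,2\}$. For a $G$-circuit $f$ with $s$ gates, let $f'$ result from exchanging the superscripts $1$ and~$2$. One can construct a formula of size $O(s^2)$ that uses only literals from the inputs of~$f$ and is true at the root of a model on~$G$ iff $f\vee f'$ is true in this model.
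\end{lemma}
\begin{proof}
Consider all gates of $f$ and $f'$, including the inputs. For gates $u,v$ define
\[
D(u,v):=(u\wedge v)\vee(u'\wedge v'),\qquad B(u,v):=(u\vee v)\wedge(u'\vee v').
\]
Both values are symmetric in $u,v$ and unchanged if both gates are mirrored. We express all of them by formulas, adding $O(1)$ subformulas per pair of gates. This suffices since $f\vee f'=D(f,f)$. Distributivity gives
\begin{equation}\label{eq:DB}
\begin{aligned}
D(u,v)&=D(u,u)\wedge D(v,v)\wedge B(u,v'),\\
B(u,v)&=B(u,u)\vee B(v,v)\vee D(u,v').
\end{aligned}
\end{equation}

We first treat inputs. For literals $\ell,k$, the value $D(\ell^1,k^1)$ is expressed by $\Diamond(\ell\wedge k)$, and $B(\ell^1,k^1)$ by $\Box(\ell\vee k)$. The pairs $(\ell^1,k^2)$ are then handled by~\eqref{eq:DB}. If $u$ is a constant or some~$\ell^\rho$, then $u=u'$. So $D(u,u)=B(u,u)=u$, $D(u,v)=u\wedge D(v,v)$, and $B(u,v)=u\vee B(v,v)$.

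Process the other gates in topological order, each together with its mirror image. Let $u=u_1\vee u_2$. Then
\[
D(u,u)=B(u,u')=D(u_1,u_1)\vee D(u_2,u_2),\qquad B(u,u)=D(u,u')=B(u_1,u_2).
\]
For every earlier gate $v$ we have $D(u,v)=D(u_1,v)\vee D(u_2,v)$. As $v'$ is earlier too, \eqref{eq:DB} now expresses $B(u,v)$. The case $u=u_1\wedge u_2$ is dual.\qed
\end{proof}

\begin{lemma}\label{lem:small}
The left logics of rows 4--6 have uniform Lyndon interpolants of size $O(n^28^e)$. The left logic of row~8 has uniform interpolants of this size.
\end{lemma}
\begin{proof}
Unfolding the truth definition gives a $G$-circuit $g$ with $O(n)$ gates and inputs $\ell^w$, for $\ell\in\Lit(\phi)$, that is true iff $\phi$ is true at~$\rho$. Apply Lemma~\ref{lem:prop} to $g$ and $\{\ell^w\mid \ell\in X,\ w\in G\}$. This gives at most $8^e$ circuits~$g^h$, each with $O(n)$ gates.

For each $h$ we find a formula $\chi_h$ that is true at the root of a model on~$G$ iff $g^h$ is true in this model or in its image under an automorphism of~$G$ fixing~$\rho$. In row~4, use Lemma~\ref{lem:mirror}. In the other rows, replace $\ell^\rho$ with~$\ell$. For $w\ne\rho$, replace $\ell^w$ with $\Diamond\ell$ in row~5, and with $\Box\ell\vee(\ol\ell\wedge\Diamond\ell)$ in row~8. Only this last replacement introduces new literals, and it introduces no new variables.

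Thus $\chi:=\bigvee_h\chi_h$ satisfies (i), in its weak form for row~8. Condition (ii) follows from Lemma~\ref{lem:prop}. If $\chi\wedge\theta$ is true at the root of a model on~$G$, then in an isomorphic model $\theta$ is true at the root and some $g^h$ is true. By Lemma~\ref{lem:prop}, $X$-updates make $g$, hence $\phi$, true. This proves (iii$'$).\qed
\end{proof}

\begin{theorem}\label{thm:upper}
The logics in rows 1--7 of Table~\ref{tab:logics} have the ULIP, and those in row~8 have the UIP. In rows 1--3, interpolants can be chosen of modal depth at most~$2$ and length $O(n^22^{m+e})$. In rows 4--8, they can be chosen of size $O(n^28^e)$. They are computable in time polynomial in these bounds.
\end{theorem}
\begin{proof}
In the inconsistent logic, take $\bot$. For the other logics use Lemmas~\ref{lem:large}, \ref{lem:small}, and~\ref{lem:dead}. There are $2^m$ formulas~\eqref{eq:ET}, and each has at most $m+3$ propositional parts of length $O(n2^e)$.\qed
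\end{proof}

\section{Failure of Interpolation}\label{sec:negative}

The next lemma is a finite dual form of the familiar link between the DIP and amalgamation~\cite{GM05}.

\begin{lemma}\label{lem:amalgam}
Let $\logic\supseteq\Kfive$ have the DIP, and let $g_1\colon G_1\to G_0$ and $g_2\colon G_2\to G_0$ be surjective p-morphisms between $\logic$-frames. Then there are an $\logic$-frame $G$ and p-morphisms $f_i\colon G\to G_i$ such that $g_1f_1=g_2f_2$ and $f_2$ maps root to root.
\end{lemma}
\begin{proof}
Assume $G_0,G_1,G_2$ are disjoint, and take a variable $p_w$ for each of their worlds. For $i=1,2$, let
\[
\delta_i:=\bigvee_{w\in G_i}\Bigl(p_w\wedge p_{g_i(w)}\wedge\bigwedge_{v\in(G_i\cup G_0)\setminus\{w,g_i(w)\}}\ol{p_v}\wedge\bigwedge_{wRv}\Diamond p_v\wedge\Box\bigvee_{wRv}p_v\Bigr).
\]
Formula $\delta_i$ is true everywhere in a model iff the $p_w$ with $w\in G_i$ define the fibres of a p-morphism $f_i$ into~$G_i$, and those with $w\in G_0$ define the fibres of $g_if_i$. Let $\rho_2$ be the root of~$G_2$ and $\psi$ the negation of $\boxplus\delta_2\wedge p_{\rho_2}$.

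Suppose there is no $G$ as required. Then $\vdash_\logic\boxplus\delta_1\to\psi$. The DIP gives $\chi$, in the variables $p_w$ with $w\in G_0$, such that $\vdash_\logic\boxplus\delta_1\to\chi$ and $\vdash_\logic\boxplus\chi\to\psi$. For $i=0,1,2$, let $\calM_i$ be the model on $G_i$ where $p_w$ is true exactly at~$w$ for $w\in G_i$ and, if $i\neq0$, exactly on $g_i^{-1}(w)$ for $w\in G_0$. Since $\delta_1$ is true everywhere in~$\calM_1$, so is~$\chi$. As $g_1$ is onto, $\chi$ is true everywhere in $\calM_0$, and hence in~$\calM_2$. But $\psi$ is false at $\rho_2$ in~$\calM_2$, a contradiction.\qed
\end{proof}

\begin{lemma}\label{lem:dip}
Every logic $\logic\supseteq\Kfive$ with the DIP occurs in Table~\ref{tab:logics}.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:amalgam} three times to serial frames, so $G$ is serial too. A p-morphism between serial $\logic$-frames maps the cluster onto the cluster. If it maps root to root, it also maps the visible worlds onto the visible worlds. In that case each hidden world has a hidden preimage.

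\emph{Step 1. If $C_c$ is an $\logic$-frame and $c\ge3$, then all clusters are $\logic$-frames.} Take $G_1=G_2=C_c$ and $G_0=C_2=\{1,2\}$. Let $g_i$ send $c-1$ worlds to~$i$ and the remaining one to the other world. The cluster of~$G$ has at least $c-1$ worlds over~$1$, by~$f_1$, and at least $c-1$ over~$2$, by~$f_2$. So $C_{2c-2}$ is an $\logic$-frame. As $2c-2>c$, we can iterate.

\emph{Step 2. If $F_{a,b}$ and $C_c$ are $\logic$-frames, then so is $F_{c,b}$.} Take $G_1=C_c$, $G_2=F_{a,b}$, and $G_0=C_1$. Since $f_2$ maps root to root, the root of~$G$ is irreflexive and $G=F_{a',b'}$ with $b'\ge b$. Since $f_1$ maps the successors of the root onto~$C_c$, we have $a'\ge c$.

\emph{Step 3. If $F_{a,b}$ is an $\logic$-frame and $b\ge1$, then all $F_{a',b'}$ are $\logic$-frames.} As $C_{a+b}$ is an $\logic$-frame, Step~2 shows that $F_{a+b,b}$ is one. By iteration, so is $F_{a',b}$ for every~$a'$. Now take $G_1=G_2=F_{2,b}$ and $G_0=F_{2,0}$, all with visible worlds $1,2$. Let $g_i$ fix the root and the visible worlds and send every hidden world to~$i$. Since $f_2$ maps root to root and $g_1f_1=g_2f_2$, so does~$f_1$. Hence $G$ has at least $b$ hidden worlds over~$1$ and at least $b$ over~$2$. So $F_{1,2b}$ is an $\logic$-frame, and we can iterate.

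If Step~3 applies, the serial $\logic$-frames are those of row~1. Otherwise no $\logic$-frame has hidden worlds. By Step~1, the clusters among the $\logic$-frames are those of size at most~$c$, for some $c\in\{0,1,2,\infty\}$. By Step~2, either no $F_{a,0}$ is an $\logic$-frame, or exactly those with $a\le c$ are. These are rows 2--8, and Theorem~\ref{thm:nagle} concludes the proof.\qed
\end{proof}

For $\Sfive+\alt_2$, the following failure goes back to Maksimova~\cite{Mak82}.

\begin{lemma}\label{lem:nolip}
The logics in row~8 do not have the LIP.
\end{lemma}
\begin{proof}
The implication $p\wedge\Diamond(\ol p\wedge q)\to\ol r\vee\Box(r\vee q)$ is valid on $\bullet$, $C_1$, and~$C_2$. A Lyndon interpolant $\chi$ for it has no literal other than~$q$. On $C_2=\{1,2\}$, let $\calM$ make $p$ true only at~$1$ and $q$ only at~$2$. Let $\calN$ make $q$ and $r$ true only at~$1$. The premise is true at $1$ in~$\calM$, and the conclusion is false at $1$ in~$\calN$. The relation $\{(1,1),(1,2),(2,1)\}$ satisfies the back and forth conditions and preserves $q$ from $\calM$ to~$\calN$. So $\chi$ is true at $1$ in~$\calN$, a contradiction.\qed
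\end{proof}

Theorem~\ref{thm:upper} and Lemmas~\ref{lem:dip} and~\ref{lem:nolip} together give the classification.

\begin{theorem}[Classification]\label{thm:class}
Let $\logic$ be a normal extension of $\Kfive$.
\begin{enumerate}
\item $\logic$ has the ULIP iff it has the LIP iff it is one of the 14 logics in rows 1--7 of Table~\ref{tab:logics}.
\item $\logic$ has the UIP iff it has the CIP iff it has the DIP iff it is one of the 16 logics in Table~\ref{tab:logics}.
\end{enumerate}
\end{theorem}

\begin{remark}
The definition of the UIP in~\cite{GJK23} retains the strong form of condition~(i). Eliminating $p$ from the premise in Lemma~\ref{lem:nolip} would then yield a Lyndon interpolant. So, above~$\Kfive$, that version of the UIP coincides with the ULIP.
\end{remark}

\section{Size of Interpolants}\label{sec:size}

The bounds of this section do not assume any interpolation property. Let $\Lambda$ be a set of literals over $\Var(\phi)$.

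\begin{definition}[Strongest consequences]
A \emph{$\Lambda$-consequence} of $\phi$ in $\logic$ is a formula $\psi$ with $\Lit(\psi)\subseteq\Lambda$ and $\vdash_\logic\phi\to\psi$. It is \emph{strongest} if it implies all $\Lambda$-consequences of $\phi$ in~$\logic$.
\end{definition}

A uniform Lyndon interpolant, if it exists, is a strongest $(\Lit(\phi)\setminus X)$-consequence. If $\phi\to\psi$ has a Lyndon interpolant, then every strongest $(\Lit(\phi)\cap\Lit(\psi))$-consequence of~$\phi$ is one. The same holds for uniform and Craig interpolants, with $\Lambda$ consisting of all literals over the permitted variables.

\begin{theorem}\label{thm:all}
For every fixed logic $\logic\supseteq\Kfive$, a strongest $\Lambda$-consequence of $\phi$ of modal depth at most~$2$ and length $2^{O(n)}$ is computable in time $2^{O(n)}$.
\end{theorem}
\begin{proof}
The set of pairs $(a,b)$ such that $F_{a,b}$ is an $\logic$-frame is downward closed. By Dickson's lemma, it is a finite union of sets $\{(a,b)\mid a\le a_i,\ b\le b_i\}$ with $a_i,b_i\in\mathbb N\cup\{\infty\}$. Let $c\in\mathbb N\cup\{\infty\}$ be the supremum of the sizes of clusters that are $\logic$-frames.

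Let $u,y$ range over valuations of $\Var(\phi)$. Write $u\le y$ if each literal of~$\Lambda$ true under~$u$ is true under~$y$. Let $\lambda(u)$ be the conjunction of the literals of~$\Lambda$ true under~$u$, and $\kappa(y)$ the disjunction of those false under~$y$. Then $u\le y$ iff $y\vDash\lambda(u)$ iff $u\nvDash\kappa(y)$.

For finite $r$, an \emph{$r$-part} of a set is a subset with at most $r$ elements. The only \emph{$\infty$-part} is the set itself. Given $T$, let $U_1$ be the set of valuations satisfying $\gamma_o$ for all boxes $o\in T$, and $U_2$ the set of those satisfying $\gamma_o$ for all inner boxes $o\in T$. A \emph{sketch} is a tuple $(T,u_0,P,Q)$ with $u_0\vDash\phi^T$, of one of two kinds:
\begin{enumerate}
\item[(I)] for some $i$, $P$ is an $a_i$-part of $U_1$ and $Q$ is a $b_i$-part of $U_2$;
\item[(II)] $P$ is a $c$-part of $U_1$ with $u_0\in P$, and $Q=\emptyset$.
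\end{enumerate}
There are $2^{O(n)}$ sketches. For a sketch, let $\iota_1(u)$ be $\Diamond\lambda(u)$ if $u\in P$ and $\bot$ otherwise. Let $\iota_2(u)$ be $\iota_1(u)\vee\Diamond\Diamond\lambda(u)$ if $u\in Q$ and $\iota_1(u)$ otherwise. The formula of the sketch is
\begin{equation}\label{eq:sketch}
\lambda(u_0)\wedge\bigwedge_{o}\bigvee_{u\vDash\gamma_o}\iota_{j(o)}(u)\wedge\bigwedge_{j=1,2}\bigwedge_y\Bigl(\Box^j\kappa(y)\vee\bigvee_{u\le y}\iota_j(u)\Bigr),
\end{equation}
with the extra conjunct $\iota_1(u_0)$ for kind~(II). Here $o$ ranges over the diamonds in~$T$, and $j(o)$ is $1$ for outer and $2$ for inner~$o$. Let $\chi$ be the conjunction of $\Diamond\top$ with the disjunction of all these formulas. If $\bullet$ is an $\logic$-frame, add the disjunct $\Box\bot\wedge\bigvee_{u\vDash\phi^\bullet}\lambda(u)$, which clearly takes care of~$\bullet$. The bounds hold, and it remains to consider serial models.

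Let an $\logic$-model realize $T$. Choose a sketch, of kind~(II) iff the frame is a cluster, such that $u_0$ is the valuation of the root, $P$ contains the valuations of the visible worlds, and $Q$ those of the hidden ones. At the root, $\iota_1(u)$ is true for the valuation $u$ of each visible world, and $\iota_2(u)$ for that of each world of the cluster. So the formula of the sketch is true, and $\vdash_\logic\phi\to\chi$ by Lemma~\ref{lem:realize}.

Conversely, let the formula of a sketch be true at the root $\rho$ of a serial $\logic$-model~$\calN$. Build $\calM$ with a visible world of valuation~$u$ for each $u$ such that $\iota_1(u)$ is true at~$\rho$, and a hidden world for each $u\in Q$ such that $\Diamond\Diamond\lambda(u)$ is true at~$\rho$. Its root is a new world of valuation~$u_0$ for kind~(I), and the visible world of valuation~$u_0$ for kind~(II).

By definition, each visible (cluster) world of~$\calM$ is $\le$ some visible (cluster) world of~$\calN$. By the last conjunct of~\eqref{eq:sketch}, each visible (cluster) world of~$\calN$ is $\ge$ some visible (cluster) world of~$\calM$. In particular, $\calM$ has a visible world. So $\calM$ is an $\logic$-model, and it realizes~$T$. The pair of roots and the pairs of cluster worlds related by~$\le$ satisfy the back and forth conditions and preserve the literals in~$\Lambda$. Every $\Lambda$-consequence of~$\phi$ is true at the root of~$\calM$, and hence at~$\rho$.\qed
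\end{proof}

An exponential lower bound for~$\Sfive$ is proved in~\cite{CKW26}. The next one uses a single literal and matches the base of the exponent in Theorem~\ref{thm:upper}. For $k\ge2$, let
\[
\phi_k:=\Diamond r\wedge\bigwedge_{i=1}^k\bigl(p_i\vee\Box(\ol r\vee q_i)\bigr).
\]
This formula has length $O(k)$ and $m=k+1$ modal operators.

\begin{theorem}\label{thm:lower}
Let $\logic\supseteq\Kfive$ be non-tabular, and let $\Lambda$ contain all $p_i$ and $q_i$ but not the literal~$r$. Every strongest $\Lambda$-consequence of $\phi_k$ in~$\logic$ has at least $\binom{k}{\lfloor k/2\rfloor}\ge 2^{m-1}/m$ modalized subformulas.
\end{theorem}
\begin{proof}
Let $\chi$ be such a consequence. All clusters are $\logic$-frames. Consider a model on a cluster where $r$ is false everywhere, a world~$w$, and the set $I$ of those $i$ for which $p_i$ is false at~$w$. We claim that $\chi$ is true at $w$ iff some world satisfies $\bigwedge_{i\in I}q_i$.

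The forward direction holds since $\bigvee_{i\in I}p_i\vee\Diamond\bigwedge_{i\in I}q_i$ is a $\Lambda$-consequence of~$\phi_k$. For the converse, make $r$ true at one such world. Then $\phi_k$, hence $\chi$, is true at~$w$. Making $r$ false again preserves $\chi$ because $r\notin\Lit(\chi)$.

Let $\mathcal K$ be the set of $\lfloor k/2\rfloor$-element subsets of $\{1,\dots,k\}$. For $\mathcal F\subseteq\mathcal K$, form a cluster $\calM_{\mathcal F}$ with the following worlds. For each $I\in\mathcal K$ there is a world $w_I$ whose true variables are the $p_i$ with $i\notin I$. For each $I\in\mathcal F$ there is a world whose true variables are the $q_i$ with $i\in I$. By the claim, $\chi$ is true at $w_I$ iff $I\in\mathcal F$. The value of $\chi$ at~$w_I$ is determined by $I$ and the set of modalized subformulas of~$\chi$ true on the cluster. So this set is different for each of the $2^{|\mathcal K|}$ families~$\mathcal F$, and $\chi$ has at least $|\mathcal K|$ modalized subformulas.\qed
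\end{proof}

\begin{corollary}
Let $\logic\supseteq\Kfive$ have the ULIP. If $\logic$ is tabular, uniform Lyndon interpolants w.r.t.\ one literal can be chosen of size $O(n^2)$. Otherwise, they can be chosen of length $O(n^22^m)$, and size $2^{m-1}/m$ is needed for some formulas with $n=O(m)$.
\end{corollary}

\section{Several Agents}\label{sec:agents}

Let $\Ag$ be a finite set of agents, and let $\logic_i\supseteq\Kfive$ be a consistent logic for each $i\in\Ag$. Their \emph{fusion} $\logic$ is the least normal logic with operators $\Box_i,\Diamond_i$ that contains each $\logic_i$, written in the operators of~$i$. As each $\logic_i$ is Kripke complete, $\logic$ is complete w.r.t.\ the frames $(W,(R_i)_{i\in\Ag})$ such that each $(W,R_i)$ validates $\logic_i$~\cite{KW91}. In this section, $\logic$-models are models on such frames, finite or not.

For $A\subseteq\Ag$, a uniform (Lyndon) interpolant \emph{w.r.t.\ $(X,A)$} is defined as in Definition~\ref{def:ulip}, with two changes. Formula $\chi$ may only use agents that occur in $\phi$ and are not in~$A$, and (iii) is required for those $\psi$ that use no agent from~$A$.

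\begin{theorem}\label{thm:fusion}
Let $\logic$ be the fusion of consistent extensions $\logic_i$ of $\Kfive$.
\begin{enumerate}
\item $\logic$ has the ULIP iff it has the LIP iff every $\logic_i$ is in rows 1--7 of Table~\ref{tab:logics}. It has the UIP iff it has the CIP iff every $\logic_i$ is in Table~\ref{tab:logics}.
\item In these cases, the respective interpolants exist w.r.t.\ every $(X,A)$. They have size $2^{O(n)}$ and, with subformulas shared, are computable in time $2^{O(n)}$.
\item If moreover some $\logic_i$ is non-tabular, size $2^{\Omega(n)}$ is necessary.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Necessity and lower bound.} Fix $i$. Each $\logic_j$ with $j\neq i$ has $C_1$ or $\bullet$ as a frame. If it has~$C_1$, erase all operators of~$j$. Otherwise, replace the formulas $\Box_j\eta$ with $\top$ and $\Diamond_j\eta$ with~$\bot$. This translation adds no literals and does not increase size. It maps $\logic$ into $\logic_i$, because an $\logic_i$-frame validates $\logic$ when each $R_j$ is taken to be the identity or empty, accordingly. Hence it maps interpolants of formulas of agent~$i$ in $\logic$ to interpolants in~$\logic_i$. By Theorems~\ref{thm:class} and~\ref{thm:lower}, this proves the necessity in~(1), and~(3). It remains to prove~(2).

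\medskip\noindent
\textbf{Construction.} We use surrogate variables, as is usual for fusions~\cite{KW91,Wol98}. The point is to call Theorem~\ref{thm:upper} on exponentially long formulas for which $m$ and $e$ are only linear.

Let $d$ be the modal depth of $\phi$. For $0\le k\le d$, let $\Sigma_k$ consist of the variables of~$\phi$ and its modalized subformulas of depth at most~$k$. Let $\Ag_k$ be the set of agents whose operators begin a member of~$\Sigma_k$, so $\Ag_0=\emptyset$. A \emph{$k$-type} is a subset of~$\Sigma_k$, and $\tp_k(v)$ is the set of members of $\Sigma_k$ true at a world~$v$.

Take a fresh variable $x_\xi$ for each $\xi\in\Sigma_d$. For a subformula $\eta$ of~$\phi$, obtain $\eta^\flat$ by replacing each maximal modalized subformula $\xi$ with $x_\xi$, and each remaining variable $p$ with~$x_p$. For a $k$-type $t$ and an agent~$i$, define the unimodal formulas
\[
[t]:=\bigwedge_{\xi\in t}x_\xi\wedge\bigwedge_{\xi\in\Sigma_k\setminus t}\ol{x_\xi},\qquad
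\Delta_{i,k}:=\bigwedge_{\xi=\heartsuit_i\eta\in\Sigma_k}(x_\xi\leftrightarrow\heartsuit\eta^\flat),
\]
where $\heartsuit\in\{\Box,\Diamond\}$. We define \emph{admissible} $k$-types by recursion on~$k$. For $i\in\Ag_k$, let
\[
\Phi_{i,k,t}:=[t]\wedge\boxplus\Bigl(\Delta_{i,k}\wedge\bigvee_{t'}([t']\wedge z_{t'})\Bigr),
\]
where $t'$ ranges over the admissible $(k-1)$-types and the $z_{t'}$ are fresh variables. Type $t$ is admissible if $\Phi_{i,k,t}$ is $\logic_i$-satisfiable for each $i\in\Ag_k$.

Let $E_{i,k,t}$ be the interpolant of $\Phi_{i,k,t}$ in $\logic_i$ w.r.t.\ all literals over the~$x_\xi$, written in the operators of~$i$. Let $\lambda(t)$ be the conjunction of the literals in $\Lit(\phi)\setminus X$ that are true when exactly the variables in $t$ are true. For admissible $t$, put
\[
J_k(t):=\lambda(t)\wedge\bigwedge_{i\in\Ag_k\setminus A}E_{i,k,t}\bigl[z_{t'}:=J_{k-1}(t')\bigr].
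\]
Finally, $\chi$ is the disjunction of $J_d(t)$ over the admissible $d$-types $t$ such that $[t]$ implies~$\phi^\flat$.

Each $\Phi_{i,k,t}$ has length $2^{O(n)}$ and $O(n)$ modal operators, and at most $n$ variables are eliminated from it. By Theorem~\ref{thm:upper}, $E_{i,k,t}$ is computable in time $2^{O(n)}$. To test admissibility within this time, substitute $\top$ for all $z_{t'}$ and eliminate the~$x_\xi$. The result is equisatisfiable and has no variables, so it suffices to evaluate it on those of $\bullet$ and $C_1$ that are $\logic_i$-frames. There are $2^{O(n)}$ triples $(i,k,t)$, which gives the bounds.

\medskip\noindent
\textbf{Condition (i).} The variables and agents of $\chi$ are as required. In the Lyndon case, the $z_{t'}$ occur only positively in $E_{i,k,t}$, so $\Lit(\chi)\subseteq\Lit(\phi)\setminus X$.

\medskip\noindent
\textbf{Condition (ii).} It suffices to show, for each world $v$ of an $\logic$-model:
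\begin{equation}\label{eq:sound}
\tp_k(v)\text{ is admissible, and }J_k(\tp_k(v))\text{ is true at }v.
\end{equation}
Use induction on $k$. Let $t=\tp_k(v)$ and $i\in\Ag_k$. Interpret $x_\xi$ as $\xi$ and $z_{t'}$ as $J_{k-1}(t')$. By the induction hypothesis, $\Phi_{i,k,t}$ is true at $v$ w.r.t.~$R_i$, and hence so is $E_{i,k,t}$. Clearly $\lambda(t)$ is true at~$v$.

\medskip\noindent
\textbf{Condition (iii$'$).} Let $\theta$ be $X$-safe and use no agent from $A$. Let $\chi\wedge\theta$ be true at $v_0$ in an $\logic$-model~$\calN$. Let $\Theta$ consist of the variables and modalized subformulas of~$\theta$, and let $s(v)$ be the set of members of $\Theta$ true at $v\in\calN$. Using fresh variables $y_\zeta$ for $\zeta\in\Theta$, define $[s]$ and $\Delta'_i$ from $\Theta$ in the same way as $[t]$ and $\Delta_{i,k}$ from~$\Sigma_k$.

A \emph{label} of \emph{level} $k$ is a triple $(k,t,s)$, where $t$ is an admissible $k$-type and one of the following holds:
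\begin{itemize}
\item $s$ is a dummy symbol $*$, in which case the label is \emph{free};
\item $s=s(v)$ for some $v\in\calN$ where $J_k(t)$ is true, in which case $v$ is a \emph{witness}.
\end{itemize}
Put $k^-:=\max(k-1,0)$. An \emph{$i$-star} for $(k,t,s)$ is a rooted model, on a frame validating $\logic_i$, whose worlds carry labels such that:
\begin{enumerate}
\item[(S1)] the root has label $(k,t,s)$, and all other worlds have level $k^-$;
\item[(S2)] a world with label $(k',t',s')$ satisfies $[t']$, and also $[s']$ if $s'\ne*$;
\item[(S3)] $\Delta_{i,k}$ is true everywhere;
\item[(S4)] if $s\ne*$ and $i\notin A$, then no label is free and $\Delta'_i$ is true everywhere; otherwise, all labels except possibly that of the root are free.
\end{enumerate}
We show that an $i$-star exists for every label and every agent~$i$.

\emph{Case $s=*$ or $i\in A$.} If $i\in\Ag_k$, take an $\logic_i$-model of $\Phi_{i,k,t}$, which exists by admissibility. Give each non-root world the label $(k-1,t',*)$ such that it satisfies~$[t']$. If $i\notin\Ag_k$, take a one-world $\logic_i$-model of~$[t]$. In both cases, if $s\ne*$, set the $y_\zeta$ at the root according to~$s$.

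\emph{Case $s\ne*$, $i\notin A$, and $i\notin\Ag_k$.} Take the $R_i$-subframe of $\calN$ generated by a witness~$v$. Interpret $y_\zeta$ as $\zeta$ and $x_\xi$ as~$\xi$, except that the $x_\xi$ are set according to $t$ at the root. A non-root world $w$ gets $(k^-,\tp_{k^-}(w),s(w))$, which is a label by~\eqref{eq:sound}. Condition (S3) holds as $\Delta_{i,k}$ is the empty conjunction.

\emph{Case $s\ne*$ and $i\in\Ag_k\setminus A$.} With $t'$ ranging over admissible $(k-1)$-types, let
\[
\Psi:=[s]\wedge\boxplus\Bigl(\Delta'_i\wedge\bigwedge_{t'}\bigl(\ol{z_{t'}}\vee\bigvee\{[s']\mid (k-1,t',s')\text{ is a non-free label}\}\bigr)\Bigr).
\]
Interpret $y_\zeta$ as $\zeta$ and $z_{t'}$ as $J_{k-1}(t')$ in~$\calN$. Then $E_{i,k,t}\wedge\Psi$ is true at a witness w.r.t.~$R_i$. Since no $x_\xi$ occurs in~$\Psi$, condition (iii$'$) for $\logic_i$ gives an $\logic_i$-model of $\Phi_{i,k,t}\wedge\Psi$. Each of its non-root worlds satisfies some $[t']\wedge z_{t'}$. Hence it satisfies $[s']$ for some non-free label $(k-1,t',s')$, which we assign to it.

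Now glue the stars. Start from a world $w_0$ with label $(d,t_0,s(v_0))$, where $J_d(t_0)$ is a disjunct of $\chi$ true at~$v_0$. In each of $\omega$ rounds, for every world $w$ and agent $i$ such that $w$ is not yet in an $i$-star, attach a fresh $i$-star for the label of~$w$, identifying its root with~$w$. Let $R_i$ be the union of the relations of the $i$-stars. The $i$-stars partition the worlds, so the resulting frame validates~$\logic$. At a world with label $(k,t,s)$, let valuation $V_1$ make exactly the variables in $t$ true. Let $V_2$ make exactly those in $s$ true, and none if $s=*$.

We claim that, at a world $w$ with label $(k,t,s)$, a formula $\xi\in\Sigma_k$ is true under $V_1$ iff $\xi\in t$. Use induction on the depth of~$\xi$, the case of variables being trivial. Let $\xi=\heartsuit_i\eta$, and let $k_0$ be the level of the root of the $i$-star containing~$w$. By (S1), $k_0\ge k$, and all worlds of the star have level at least $k_0-1$, which is at least the depth of~$\eta$. By the induction hypothesis and (S2), $\eta$ under $V_1$ agrees with $\eta^\flat$ throughout the star. By (S3) and (S2), $\xi$ is true at $w$ iff $x_\xi$ is, iff $\xi\in t$.

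By (S4), if $i\notin A$, an $i$-star with one non-free label has only non-free labels and satisfies $\Delta'_i$ everywhere. So the same induction shows that, at a world with a non-free label $(k,t,s)$, a formula $\zeta\in\Theta$ is true under $V_2$ iff $\zeta\in s$. Thus, at $w_0$, formula $\phi$ is true under $V_1$ and $\theta$ is true under~$V_2$.

It remains to merge the two valuations. Suppose that, at a world with a non-free label $(k,t,s)$, some $\ell\in\Lit(\phi)$ is true under $V_1$ while $\ol\ell\in\Lit(\theta)$ is true under~$V_2$. Since $\theta$ is $X$-safe, $\ell\notin X$, so $\ell$ is a conjunct of $\lambda(t)$. Then both $\ell$ and $\ol\ell$ are true at a witness, which is absurd. Hence a single valuation makes true all literals of $\phi$ that are true under~$V_1$ and, at worlds with non-free labels, all literals of $\theta$ that are true under~$V_2$. Only such worlds are reachable from $w_0$ by agents outside~$A$. So this valuation makes $\phi\wedge\theta$ true at~$w_0$.\qed
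\end{proof}

\section{Conclusion}

We determined which normal extensions of $\Kfive$, and which of their fusions, have the ULIP, the UIP, the LIP, and the CIP. In all positive cases we constructed uniform interpolants in single exponential time. This is optimal whenever a non-tabular logic is involved, and for one agent and one literal we also determined the base of the exponent.

Two quantitative questions remain. First, we do not claim that the dependence on $e$ in Theorem~\ref{thm:upper} is optimal. It comes from propositional forgetting, where superpolynomial size lower bounds for eliminating variables would imply $\mathrm{NP}\not\subseteq\mathrm{P/poly}$ (see~\cite{CKW26}). Second, Theorem~\ref{thm:fusion} bounds the size of interpolants rather than their length. We do not know whether length $2^{O(n)}$ can be achieved for $\Sfive$ with two agents.

\end{document}
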